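# Exact degeneracies of ring-localized states and the filling rate of quantum butterflies on a Cayley tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the degeneracies and the large-generation distribution of the ring-localized eigenvalues of a radially modulated Cayley tree. For a hierarchical or Aubry-André-Harper modulation, we prove that different decimation steps share no non-zero eigenvalue, outside an explicit countable set of parameters. At the golden ratio, a tree with $S$ shells has exactly $2\lfloor (S+1)^2/4\rfloor+1$ distinct energies. At every irrational frequency the ring eigenvalues fill an interval, so the gaps of the Cayley-Hofstadter butterfly are a finite-size effect. We bound the widest surviving gap from above and below for every such frequency. It is of order $1/S$ if and only if the frequency has bounded partial quotients. We also find all frequencies and slowness exponents for which a gap survives, and treat a waveguide network.

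## I. Introduction

A finite fraction of the sites of a Cayley tree lie on its boundary, and its spectrum is dominated by states confined near that boundary [1]. If the Hamiltonian depends only on the distance from the centre, it splits into finite chains [2–4]. This reduction has given a complete solution of the uniform tree, including its degeneracies and its staircase density of states [5–7]. More recently it has given exact multifractal dimensions for non-reciprocal hopping [8].

Mukherjee, Nandy and Chakrabarti [9] studied trees whose hopping varies from shell to shell. Their decimation recursion produces exact eigenvalues of states pinned on the outer rings. For an Aubry-André-Harper (AAH) modulation they found numerically a fractal-looking spectrum, the Cayley-Hofstadter butterfly.

The recursion and the chain reduction leave three questions open. Does each decimation step give new energies, or repeat old ones? Which energies can be approached as the tree grows? How many shells are needed to approach them within a given tolerance?

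The second question has precedents in one dimension. Edge states cross the gaps of the Harper model [10], and bulk-boundary theorems extend this to other patterns with non-trivial invariants [11]. For Sturmian chains this mechanism fails unless the hull is enlarged [12]. Zeros of orthogonal polynomials can also be dense in a gap, as shown for finite-gap measures [13] and for a specially constructed Jacobi matrix [14]. Some filling of the butterfly is therefore to be expected. These results are qualitative, and to our knowledge no rate of filling has been established for the Harper model.

Our main result is such a rate. Let $h_S$ be the largest distance from an energy in the spectral range to a ring eigenvalue of the $S$-shell tree. Let $d_M$ be the length of the longest arc into which $Q,2Q,\dots,MQ$ cut the circle $\mathbb R/\mathbb Z$. For the hopping $\lambda\cos(\pi Qn)$ with any irrational $Q$, we prove

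$$
c\,\lambda\, d_{KS}\le h_S\le 18\,\lambda\, d_{\lfloor S/2\rfloor}\qquad(S\ge4),
\tag{1}
$$

where $c>0$ and the integer $K$ depend only on $Q$. The proof uses the sign of the decimated Green function. It needs no Chern number and allows vanishing hoppings.

Section II derives the exact degeneracies. Section III proves Eq. (1) and a general criterion for filling. Section IV treats spectral weights and multifractal exponents, Section V treats waveguides, and Section VI concludes.

## II. Counting the ring-localized states

### A. The Hamiltonian

Consider a tree of coordination number three with $S$ shells and $N=3\cdot2^S-2$ sites. We number the levels inward. The leaves form level $1$, level $n\le S$ has $3\cdot2^{S-n}$ sites, and the seed is level $S+1$. Write $n(x)$ for the level of a site $x$ and $x'$ for its inward neighbour. The Hamiltonian is

$$
H_S=\sum_x\epsilon_{n(x)}|x\rangle\langle x|+\sum_{x\ne\text{seed}}t_{n(x)}\big(|x\rangle\langle x'|+|x'\rangle\langle x|\big),
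\tag{2}
$$

with real parameters. Let $J$ be the chain with potentials $\epsilon_n$ and hopping $a_n=\sqrt2\,t_n$ between $n$ and $n+1$. Its restriction to levels $m,\dots,n$ is $J^{[m,n]}$, and $J_n=J^{[1,n]}$.

We recall the known reduction [2–4]. Call two sites siblings if they have the same inward neighbour. Take $u\in\mathbb C^n$ and a function $f$ on level $n\le S$ that sums to zero over each family of siblings. For a site $x$ of level $j\le n$, with ancestor $y$ on level $n$, put

$$
\psi(x)=2^{-(n-j)/2}\,u_j\,f(y),
\tag{3}
$$

and let $\psi$ vanish on higher levels. The amplitudes cancel on level $n+1$, and $H_S$ acts on these states as $u\mapsto J_nu$. The number of independent functions $f$ is

$$
g_n=3\cdot2^{S-n-1}\quad(n<S),\qquad g_S=2 .
$$

States that are constant on every level give one more block $\tilde J$. It equals $J_{S+1}$ with its last hopping replaced by $\sqrt3\,t_S$. These subspaces are orthogonal, and $\sum_n ng_n+S+1=N$, so they are complete.

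The ring eigenvalues are thus

$$
R_S=\bigcup_{n\le S}\sigma(J_n),\qquad R_\infty=\bigcup_SR_S .
$$

The remaining $S+1$ eigenvalues, those of $\tilde J$, interlace the eigenvalues of $J_S$.

Put $P_0=1$, $P_n=\det(E-J_n)$ and $G_n=P_{n-1}/P_n$. Then

$$
G_{n+1}^{-1}=E-\epsilon_{n+1}-2t_n^2\,G_n .
$$

This is the decimation of Ref. [9], in whose notation $G_{n+1}^{-1}=E-\epsilon_{A,n}$.

### B. Hierarchical and quasiperiodic trees

Set $\epsilon_n=0$. The first three steps give $E=0$, then $\pm\sqrt2\,t_1$, then $0$ and $\pm(2t_1^2+2t_2^2)^{1/2}$. In the uniform tree every such value recurs at infinitely many later steps. The two modulations of Ref. [9],

$$
t_n=t\,r^{n-1}\quad(t,r\neq0),\qquad\qquad t_n=\lambda\cos(\pi Qn^\nu)\quad(\lambda,Q,\nu>0),
\tag{4}
$$

behave differently. Recall that an algebraic unit is a root of a monic integer polynomial with constant term $\pm1$.

**Theorem 1.** *Put $z=r$ for the hierarchical tree. For the AAH tree let $\nu$ be an integer and put $z=e^{i\pi Q}$.*

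*(a) If $z$ is not an algebraic unit, no two of the $J_n$ share a non-zero eigenvalue.*

*(b) If $z$ is transcendental, each non-zero eigenvalue of $J_n$, $n\le S$, has degeneracy exactly $g_n$ in $H_S$. The number of distinct eigenvalues of $H_S$ is $2\lfloor(S+1)^2/4\rfloor+1$.*

Part (a) covers every rational $r\ne0,\pm1$. By the Gelfond-Schneider theorem [15], $e^{i\pi Q}$ is transcendental for every algebraic irrational $Q$. Part (b) therefore covers the golden ratio.

*Proof.* We use a Newton polygon argument. Since $z$ is not a unit, the algebraic closure of $\mathbb Q(z)$ has a non-Archimedean absolute value with $|z|_v\ne1$. For algebraic $z$ it comes from a prime ideal in the factorization of $z$. For transcendental $z$ it comes from the degree in $z$, and is trivial on $\mathbb Q$. In a vanishing sum, the largest absolute value must occur at least twice.

After a rescaling of energy, the chain hoppings are $b_n=z^{n-1}$ or $b_n=z^{n^\nu}+z^{-n^\nu}$. In both cases $|b_n|_v$ is positive and strictly monotone in $n$.

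Take any block of $\ell$ sites. List its bonds as $\beta_1,\beta_2,\dots$ in the direction of decreasing absolute value. Its characteristic polynomial is $\sum_k(-1)^kc_kE^{\ell-2k}$, where $c_k$ sums the products of $\beta_i^2$ over sets of $k$ disjoint bonds. The set $\{1,3,\dots,2k-1\}$ strictly dominates, so

$$
|c_k|_v=|\beta_1\beta_3\cdots\beta_{2k-1}|_v^2 .
$$

For $E\neq0$, the absolute values of consecutive terms have ratios $|\beta_{2k-1}/E|_v^2$, which decrease strictly with $k$. The maximum can occur twice only if one ratio equals $1$. Hence every non-zero eigenvalue of a block has the same absolute value as one of the bonds of that block.

Suppose that $E\ne0$ and $P_n(E)=P_m(E)=0$ with $m>n$. The hoppings are non-zero, so $P_{n+1}(E)\neq0$ and $m\ge n+2$. Expansion across the bond $n+1$ gives

$$
P_m=P_{n+1}\det\big(E-J^{[n+2,m]}\big)-b_{n+1}^2P_n\det\big(E-J^{[n+3,m]}\big).
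\tag{5}
$$

Thus $E$ is an eigenvalue of both $J_n$ and $J^{[n+2,m]}$. It follows that $|b_i|_v=|E|_v=|b_j|_v$ for some $i<n$ and $j\ge n+2$. This contradicts monotonicity and proves (a).

For transcendental $z$ we have $|\sqrt{3/2}|_v=1$, so the argument also applies with $\tilde J$ in place of $J_m$. A block of size $n$ has $2\lfloor n/2\rfloor$ non-zero eigenvalues, all simple. Summing over $n\le S+1$ and adding $E=0$ proves (b). ∎

The condition on $z$ cannot be dropped. If $r^8=1+r^2$, Eq. (5) shows that $J_3$ and $J_6$ share two non-zero eigenvalues.

## III. Radial aperiodicity and the filling of the butterfly

In this section the sequences $t_n$ and $\epsilon_n$ are bounded. A diagonal gauge transformation removes the signs of the hoppings, so we take $a_n=\sqrt2|t_n|$. Put $A=\sup_n a_n$.

### A. The sign of the decimated Green function

Fix $L\ge1$. For $n>L$, call $B_n=J^{[n-L,n]}$ the window at level $n$. Away from the ring eigenvalues, similar windows force the same sign of $G$.

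**Lemma 1.** *Let $E$ be at distance at least $\delta$ from the spectra of $J_{n-1},J_n,J_{m-1}$ and $J_m$, where $n,m>L$. If*

$$
\delta>2A/L+\|B_n-B_m\|,
$$

*then $G_n(E)\,G_m(E)>0$.*

*Proof.* Let $v=(E-J_n)^{-1}e_n$, where $e_n$ is the unit vector at level $n$. Its last component is $G_n$, and $\|v\|^2=-G_n'(E)$. If $x_i$ and $y_i$ are the eigenvalues of $J_n$ and $J_{n-1}$, then

$$
-\frac{G_n'}{G_n}=\sum_i\frac1{E-x_i}-\sum_i\frac1{E-y_i}.
$$

By interlacing, the terms on each side of $E$ form an alternating sum with non-increasing magnitudes. Each side contributes at most $1/\delta$ in modulus. Therefore

$$
\|v\|^2\le2|G_n|/\delta .
\tag{6}
$$

Likewise $w=(E-J_m)^{-1}e_m$ obeys $\|w\|^2\le2|G_m|/\delta$.

Let $\bar v,\bar w$ consist of the last $L+1$ components of $v,w$, indexed by $j=0,\dots,L$. Put $\chi=\mathrm{diag}(j/L)$. Since $\chi$ vanishes at the cut end,

$$
\chi(E-B_n)\bar v=\chi(E-B_m)\bar w=e_L .
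$$

Taking scalar products with $\bar w$ and $\bar v$ and subtracting gives

$$
G_n-G_m=\big\langle\bar v,\big([B_n,\chi]+\chi(B_n-B_m)\big)\bar w\big\rangle .
$$

The commutator has norm at most $2A/L$. By Eq. (6) and the hypothesis,

$$
|G_n-G_m|\le\Big(\frac{2A}L+\|B_n-B_m\|\Big)\frac2\delta\sqrt{|G_nG_m|}<2\sqrt{|G_nG_m|}.
$$

Two numbers of opposite sign cannot satisfy this inequality. ∎

A constant sign, in turn, is possible only beyond the ends of the spectrum.

**Lemma 2.** *Let $E\notin R_S$ and $1\le m<S$. If $G_n(E)>0$ for $m\le n\le S$, then $E$ lies above the spectrum of $J^{[m+1,S]}$. If all these $G_n(E)$ are negative, $E$ lies below it.*

*Proof.* Eliminate levels $1,\dots,m-1$ from $E-J_S$. The resulting Schur complement differs from $E-J^{[m,S]}$ only in its first diagonal entry. Its leading principal minors are $\prod_{j=m}^nG_j^{-1}$, so it is positive or negative definite, respectively. The same then holds for its principal submatrix $E-J^{[m+1,S]}$. ∎

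### B. The limiting spectrum

Define

$$
E_+=\lim_{m\to\infty}\max\sigma\big(J^{[m,\infty)}\big),\qquad E_-=\lim_{m\to\infty}\min\sigma\big(J^{[m,\infty)}\big).
$$

Call a modulation *connected* if, for every $L$, the set $W_L$ of limit points of the sequence $(B_n)$ is connected. Continuous functions of $nQ$ mod $1$, with $Q$ irrational, have this property.

**Theorem 2.** *For a connected modulation, $R_\infty$ is dense in $(E_-,E_+)$.*

*Proof.* Suppose that $E$ is at distance $\delta>0$ from $R_\infty$. Choose $L$ with $2A/L\le\delta/2$. Assign to $B\in W_L$ the sign of $G_n(E)$, for any $n$ with $\|B_n-B\|<\delta/4$. By Lemma 1 this sign is well defined. It is locally constant, and hence constant on $W_L$.

For large $n$, every $B_n$ lies within $\delta/4$ of $W_L$. Thus $G_n(E)$ eventually has one sign. Lemma 2, with $S\to\infty$, gives $E\ge E_+$ or $E\le E_-$. ∎

This settles the AAH family for every frequency and every slowness exponent.

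**Corollary 1.** *Let $t_n=\lambda\cos(\pi Qn^\nu)$ and $\epsilon_n=0$. The closure of $R_\infty$ fails to be an interval if and only if $\nu$ is an integer and $Q$ is a non-integer rational. For non-integer $\nu$ it equals $[-2\sqrt2\lambda,2\sqrt2\lambda]$.*

*Proof.* Put $p(n)=Qn^\nu$, and let $\Delta$ be the forward difference. Define $\xi_n=(\Delta^kp(n))_{0\le k<\nu}$ mod $1$, a point of a torus. Differences of order $k\ge\nu$ are constant or tend to zero. Newton's formula $p(n+j)=\sum_k\binom jk\Delta^kp(n)$ therefore gives

$$
B_n=F_L(\xi_{n-L})+o(1),
$$

with $F_L$ continuous on the torus.

Suppose that $Q$ is irrational or that $\nu$ is not an integer. Then $(\xi_n)$ is equidistributed, because every non-trivial integer combination $\phi$ of its coordinates is equidistributed mod $1$ [16]:

- For integer $\nu$, $\phi$ is a non-constant polynomial with irrational leading coefficient, and Weyl's theorem applies.
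- For non-integer $\nu$, some derivative $\phi^{(k)}(x)$ is eventually monotone and asymptotic to a non-zero multiple of $x^{\nu-\lceil\nu\rceil}$. So $\phi^{(k)}\to0$ and $x|\phi^{(k)}|\to\infty$, which is the Fejér-van der Corput criterion.

Hence $W_L$ is the image of the torus under $F_L$, and Theorem 2 applies. For integer $\nu$ the $o(1)$ term is absent. Every window then belongs to $W_L$, so $R_\infty\subset[E_-,E_+]$. For non-integer $\nu$, $F_L(0)$ is the uniform block with hopping $A=\sqrt2\lambda$. Then $E_\pm=\pm2A$, while $\|J_n\|\le2A$.

If $\nu$ and $Q$ are both integers, the chain is uniform and the closure is again $[-2A,2A]$.

In the remaining case $a_n$ is periodic and not constant. The periodic chain on $\mathbb Z$ then has a gap. If a hopping vanishes, this holds because the spectrum is finite and has at least two points. Otherwise it follows from Borg's theorem, by which a gapless periodic chain with positive hoppings is uniform [17]. Equation (9) below, and the count preceding it, show that $R_\infty$ has only finitely many accumulation points in that gap. Since its closure contains $E_\pm$, it is not an interval. ∎

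### C. The rate of filling

Let $Q$ be irrational. Take $a_n=a(nQ)$ and $\epsilon_n=\epsilon(nQ)$, where $a\ge0$ and $\epsilon$ are Lipschitz functions of period one. Put $\Lambda=2\,\mathrm{Lip}(a)+\mathrm{Lip}(\epsilon)$. Shifting a finite or semi-infinite block by $k$ levels changes it in norm by at most $\Lambda\,\mathrm{dist}(kQ,\mathbb Z)$.

Extend $J$ to all of $\mathbb Z$ and call its spectrum $\Sigma$. Every block recurs to arbitrary accuracy, so the extremes of $\Sigma$ are $E_\pm$, and $R_S\subset[E_-,E_+]$. Define

$$
h_S=\max_{E_-\le E\le E_+}\mathrm{dist}(E,R_S).
$$

The widest subinterval of $[E_-,E_+]$ free of ring eigenvalues has length between $h_S$ and $2h_S$.

Let $p_k/q_k$ be the continued fraction convergents of $Q$. For $j\ge1$, the numbers $jQ-jp_k/q_k$ all have one sign and are smaller than $j/(q_kq_{k+1})$ in modulus. Hence

$$
d_{q_k}<\frac2{q_k},\qquad d_M\ge\frac1{2q_k}\quad\text{for }M\le \frac{q_{k+1}}2 .
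\tag{7}
$$

Also $d_M$ is non-increasing in $M$, and $d_M\ge1/M$.

**Theorem 3.** *For $S\ge4$,*

$$
h_S\le\frac{2A}{\lfloor S/4\rfloor}+\Lambda\,d_{\lfloor S/2\rfloor}\le(6A+\Lambda)\,d_{\lfloor S/2\rfloor}.
\tag{8a}
$$

*If $\Sigma$ has a gap of width $\gamma$, and $K=\lceil12(4A+\Lambda)/\gamma\rceil$, then also*

$$
h_S\ge\frac{\gamma}{24K}\,d_{KS}.
\tag{8b}
$$

*Proof of the upper bound.* Put $L=\lfloor S/4\rfloor$, $M=\lfloor S/2\rfloor$ and $\delta_0=2A/L+\Lambda d_M$.

We first locate the extreme eigenvalues. Cut every $L$-th bond of $J$ and average over the $L$ ways of doing so. The average differs from $J$ by at most $2A/L$ in norm. The supremum of the top eigenvalues of all $L$-site blocks is therefore at least $E_+-2A/L$.

Each $L$-site block is within $\Lambda d_M$ of one starting at a level in $\{L+2,\dots,L+M+1\}$. Those blocks lie inside $[L+2,S]$, because $2L+M\le S$. Thus

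$$
E_+-\delta_0\le\max\sigma\big(J^{[L+2,S]}\big)\le\max\sigma(J_S)\le E_+ ,
$$

and similarly at the lower end.

Now suppose that some $E\in[E_-,E_+]$ has $\mathrm{dist}(E,R_S)>\delta_0$. Order the levels $L<n\le S$ by the position of $nQ$ on the circle. Neighbours in this order have $\|B_n-B_m\|\le\Lambda d_M$. By Lemma 1, all these $G_n(E)$ have the same sign, say positive.

Lemma 2 then gives $E>E_+-\delta_0$. Both $E$ and $\max\sigma(J_S)$ lie in $[E_+-\delta_0,E_+]$, which is a contradiction. The negative sign is treated in the same way at $E_-$. Finally, $1/L\le3/M\le3d_M$ gives the second inequality in Eq. (8a).

*Proof of the lower bound.* Let $\Gamma$ be the open gap and $E_0$ its midpoint. Then $\|(J-E_0)u\|\ge(\gamma/2)\|u\|$ for all $u$.

A finite block has at most two eigenvalues in $\Gamma$, and a half-line block has at most one point of spectrum there. Otherwise its spectral subspace for $\Gamma$ would contain a non-zero vector vanishing at the end sites. Extended by zero, that vector would violate the last inequality.

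Next let $J_nu=Eu$ with $\|u\|=1$ and $n\ge2$. Put $\chi_j=(j-1)/(n-1)$. The vectors $\chi u$ and $(1-\chi)u$ are approximate eigenvectors of $J^{(-\infty,n]}$ and $J^{[1,\infty)}$, respectively. Each has error $\|[J_n,\chi]u\|\le2A/(n-1)$, and one of them has norm at least $1/2$. Hence

$$
\mathrm{dist}\Big(E,\ \sigma\big(J^{[1,\infty)}\big)\cup\sigma\big(J^{(-\infty,n]}\big)\Big)\le\frac{4A}{n-1}.
\tag{9}
$$

The count and Eq. (9) hold for any bounded chain on $\mathbb Z$, including a periodic one.

Choose $q=q_k$ with $q_k\le KS<q_{k+1}$, and put

$$
Z=\sigma\big(J^{[1,\infty)}\big)\cup\bigcup_{j=1}^q\sigma\big(J^{(-\infty,j]}\big).
$$

This set has at most $q+1$ points in $\Gamma$. Write a level $n\le S$ as $n=j+sq$, with $1\le j\le q$ and $0\le s<S/q$. Then $\mathrm{dist}(sqQ,\mathbb Z)\le s/q_{k+1}<1/(Kq)$. By Eq. (9), every eigenvalue of $J_n$ with $Kq<n\le S$ lies within

$$
\rho=\frac{4A+\Lambda}{Kq}\le\frac\gamma{12q}
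$$

of $Z$.

Remove from $\Gamma$ the closed $\rho$-neighbourhoods of its two ends and of the points of $Z\cap\Gamma$. The length removed is at most $(2q+4)\rho\le\gamma/2$. Also remove the at most $2Kq$ eigenvalues in $\Gamma$ that come from $n\le Kq$.

What remains is disjoint from $R_S$ and consists of at most $q+2+2Kq$ intervals. Since $\gamma\le E_+-E_-\le4A+\Lambda$, we have $K\ge12$, so this number is at most $3Kq$. One interval therefore has length at least $\gamma/(6Kq)$, and $h_S\ge\gamma/(12Kq)$. Equation (7) gives $d_{KS}<2/q$, which proves Eq. (8b). ∎

### D. The Cayley-Hofstadter butterfly

For $t_n=\lambda\cos(\pi Qn)$ and $\epsilon_n=0$ we have $A=\sqrt2\lambda$ and $\Lambda=2\pi A$. We use two facts from Ref. [18], valid for irrational $\alpha$. The chain with hoppings $2\sin2\pi(\alpha n+\theta)$ has the same spectrum as the critical Harper operator at flux $2\alpha$. That spectrum has Lebesgue measure zero.

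Thus $\Sigma$ is $\lambda/\sqrt2$ times the Hofstadter spectrum at flux $Q$, and it has a gap. Theorem 3 gives Eq. (1). The infinite chain has a spectrum of measure zero, yet the ring eigenvalues of the tree fill its whole convex hull.

By Eq. (7), $Md_M$ is bounded exactly when $q_{k+1}/q_k$ is bounded. This gives the following characterization.

**Corollary 2.** *For $\nu=1$ and every irrational $Q$, the product $Sh_S$ is bounded away from zero. It is bounded above if and only if $Q$ has bounded partial quotients.*

The golden ratio $Q=\varphi$ allows an explicit constant. Let $F_k$ be the Fibonacci numbers and $F_k\le M<F_{k+1}$. The three-distance theorem [19] gives $d_M\le\varphi^{2-k}$, so $Md_M<\varphi^3/\sqrt5<2$. Theorem 3 becomes

$$
\frac{\gamma}{24K^2S}\le h_S<\frac{47\lambda}{S-3}.
\tag{10}
$$

Any energy in $[E_-,E_+]$ is therefore within $\delta$ of an exact ring eigenvalue whose state occupies at most $3+\lceil47\lambda/\delta\rceil$ outer rings. A depth of order $\lambda/\delta$ is also necessary for some energies.

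These bounds do not depend on the phase of the cosine or on the sign of $Q$. They hold equally if the modulation is counted outward from the seed.

## IV. Spectral weights and multifractal exponents

We have $g_n/N\to2^{-n-1}$ and $\sum_n n2^{-n-1}=1$. The density of states therefore converges to

$$
\mu=\sum_{n\ge1}2^{-n-1}\sum_{E\in\sigma(J_n)}\delta_E .
$$

Under the hypothesis of Theorem 1(a), each non-zero eigenvalue of $J_n$ has weight exactly $2^{-n-1}$, and $E=0$ has weight $1/3$.

Let $w(\delta)$ be the infimum of $\mu([E-\delta,E+\delta])$ over $E\in[E_-,E_+]$. If $h_S\le\delta$, then $w(\delta)\ge2^{-S-1}$. If $h_S>\delta$, then

$$
w(\delta)\le\sum_{n>S}n2^{-n-1}=(S+2)2^{-S-1}.
$$

For $\nu=1$ at the golden ratio, Eq. (10) thus shows that $\ln[1/w(\delta)]$ is of exact order $\lambda/\delta$ as $\delta\to0$. Every energy interval in the spectral range holds a finite fraction of the states, but the smallest fraction is exponentially small in the inverse width.

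Theorem 1(b) also identifies entire eigenspaces. Every eigenstate at a non-zero $E\in\sigma(J_n)$ has the form (3), with one fixed $u$. For normalized $u$ and $f$, its generalized inverse participation ratio is

$$
\mathcal I_q=\sum_x|\psi(x)|^{2q}=\Big(\sum_y|f(y)|^{2q}\Big)\sum_{j=1}^n2^{(n-j)(1-q)}|u_j|^{2q}.
$$

Taking $f=\pm(2k)^{-1/2}$ on $k$ sibling pairs gives $\mathcal I_q\propto k^{1-q}$. With $k$ of order $N^D$, every fractal dimension $D\in[0,1]$ occurs at the same energy. This dependence on the basis was pointed out for non-reciprocal trees in Ref. [8].

For example, Ref. [9] reports a metallic signature near $E=-1.5374$ for $\lambda=3$, $\nu=1$ and $Q=\varphi$. This matches the eigenvalue $-3\sqrt2\cos(\pi\varphi)$ of $J_2$. Its eigenspace has an orthonormal basis of states on six sites each, so the reported signature does not indicate transport.

## V. A photonic counterpart

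Replace the bonds between levels $n$ and $n+1$ by single-mode waveguides of length $l_n=l(nQ)$. Here $Q$ is irrational, and $l$ is continuous, positive and of period one. For wave numbers $0<k<\pi/l_{\max}$, flux conservation at the nodes [9,20] reads $H_S(k)\psi=0$. The matrix $H_S(k)$ has the form (2) with

$$
t_n=\csc kl_n,\qquad\epsilon_n=-\cot kl_n-2\cot kl_{n-1}\quad(2\le n\le S),
$$

and $\epsilon_1=-\cot kl_1$. The potential at the seed does not affect the ring modes.

**Corollary 3.** *The set $I=\{k:E_-(k)<0<E_+(k)\}$ is a non-empty open interval. The wave numbers of the ring modes, taken over all generations, are dense in $I$.*

*Proof.* A guide of length $l$ contributes a $2\times2$ matrix to $H_S(k)$. Its $k$-derivative has eigenvalues $l/(1\pm\cos kl)\ge l/2$. The subspaces (3) do not depend on $k$, so $dJ_n/dk\ge l_{\min}/2$. In particular, the continuous functions $E_\pm(k)$ are increasing, and $I$ is an open interval.

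For small $k$ the potentials are uniformly negative, so $E_-<0$. As $k\to\pi/l_{\max}$ we have $E_+\ge\limsup_n\epsilon_n\to+\infty$. Since $t_n\ge1$, we always have $E_-<E_+$. The non-empty open sets $\{E_-<0\}$ and $\{E_+>0\}$ thus cover $(0,\pi/l_{\max})$ and must intersect.

Let $k\in I$ and let $\delta$ be small. By Theorem 2, some $J_n(k)$ has an eigenvalue in $(-\delta,\delta)$. By the derivative bound, this eigenvalue crosses zero within $2\delta/l_{\min}$ of $k$. The crossing is a ring mode. ∎

## VI. Conclusion

Outside an explicit countable set of parameters, each decimation step on a hierarchical tree, or on an AAH tree with integer $\nu$, gives only new non-zero energies. For transcendental $z$, including the golden-ratio modulation, this fixes all degeneracies at every generation.

For the AAH family, gaps survive the infinite-generation limit only when $\nu$ is an integer and $Q$ is a non-integer rational. For $\nu=1$ and irrational $Q$, the gaps close at the rate at which the multiples of $Q$ fill the circle, up to constant factors in energy and generation. We have not optimized these constants. The sharp rate for $\nu\ne1$ remains open.

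## References

1. M. Aizenman and S. Warzel, Math. Phys. Anal. Geom. **9**, 291 (2006).
2. G. D. Mahan, Phys. Rev. B **63**, 155110 (2001).
3. O. Rojo and M. Robbiano, Linear Algebra Appl. **420**, 310 (2007).
4. J. Breuer, Commun. Math. Phys. **269**, 851 (2007).
5. L. He, X. Liu, and G. Strang, Stud. Appl. Math. **110**, 123 (2003); D. R. DeFord and D. N. Rockmore, arXiv:1903.07134.
6. D. Aryal and S. Kettemann, J. Phys. Commun. **4**, 105010 (2020).
7. M. Ostilli, C. G. Bezerra, and G. M. Viswanathan, Phys. Rev. E **105**, 034123 (2022).
8. S. Hamanaka, A. A. Iliasov, T. Neupert, T. Bzdušek, and T. Yoshida, arXiv:2408.11024.
9. A. Mukherjee, A. Nandy, and A. Chakrabarti, arXiv:2011.11034.
10. Y. Hatsugai, Phys. Rev. Lett. **71**, 3697 (1993).
11. J. Kellendonk, T. Richter, and H. Schulz-Baldes, Rev. Math. Phys. **14**, 87 (2002); E. Prodan and Y. Shmalo, arXiv:1805.10629.
12. J. Kellendonk and E. Prodan, arXiv:1710.07681; J. Kellendonk and L. Scaglione, arXiv:2512.01555.
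13. F. Peherstorfer, arXiv:math-ph/0203058.
14. S. A. Denisov and B. Simon, arXiv:math/0209329.
15. A. Baker, *Transcendental Number Theory* (Cambridge University Press, 1975).
16. L. Kuipers and H. Niederreiter, *Uniform Distribution of Sequences* (Wiley, 1974), Chap. 1, Secs. 3 and 6.
17. G. Teschl, *Jacobi Operators and Completely Integrable Nonlinear Lattices* (American Mathematical Society, 2000).
18. S. Becker, S. Jitomirskaya, and I. Krasovsky, arXiv:1909.04429, Secs. 3 and 4.
19. N. B. Slater, Proc. Cambridge Philos. Soc. **63**, 1115 (1967).
20. Z.-Q. Zhang and P. Sheng, Phys. Rev. B **49**, 83 (1994).
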